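\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Electron Spin Relaxation Times in Semiconductors\\ at Arbitrary Spin-Orbit Coupling}

\vspace*{0.4cm}
{\bf Abstract}
\end{center}

{\footnotesize We determine what remains of the relation $T_1=T_2/2$ for D'yakonov-Perel' relaxation when the spin-orbit coupling is treated to all orders. For any axially symmetric kinetic equation with orbital relaxation time $\tau$, we prove that $T_2-2T_1$ is at most of order $\tau\ln(T_2/\tau)$, whatever the coupling and the magnetic field. Under a trace condition on the collision operator, which admits damped Landau levels, the coefficient of the logarithm is unity, and this value is optimal. For Langevin motion in a quantum well with linear coupling, the sharp bound at large $T_2/\tau$ is $3\tau/2$. There is no bound in the opposite direction: in strong fields $2T_1/T_2$ tends to $1+\Omega^2\tau^2/4$, where $\Omega$ is the rms spin-orbit precession frequency.}

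\vspace*{0.5cm}

A device that stores information in an electron spin [1] is limited by two times, $T_1$ for the decay of polarization along the magnetic field and $T_2$ for the loss of phase. In III-V quantum wells both are usually set by D'yakonov-Perel' (DP) precession in the momentum dependent spin-orbit field [2]. For a magnetic field along the growth axis and a coupling linear in momentum, the standard result [3] is
\begin{equation}
\frac1{T_1}=\frac2{T_2}=\frac{\Omega^2\tau}{1+(\omega_B\pm\omega_c)^2\tau^2}.
\label{born}
\end{equation}
Here $\Omega$ is the rms spin-orbit precession frequency, $\tau$ is the orbital relaxation time, and $\omega_B$, $\omega_c$ are the Larmor and cyclotron frequencies. The upper sign refers to Dresselhaus coupling and the lower one to Rashba coupling. Puller, Mourokh, Smirnov and Horing [4] derived Bloch equations from a Langevin description of the orbit, and found $T_1=T_2/2$ in a quantum well for every bath and field strength. These results are of second order in $\Omega$. Stronger coupling has been treated for elastic scattering at the Fermi energy [5].

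If the spin by itself obeys a Lindblad equation, complete positivity requires $T_2\le2T_1$ [6]. A bath with memory removes this constraint. Budimir and Skinner found $T_2>2T_1$ in fourth order, and the effect persists for a quantum bath [7]. Particular noise models have also been studied nonperturbatively [8]. We know of no result that limits the excess $T_2-2T_1$ at arbitrary coupling. Long lifetimes do not justify perturbation theory here, since a strong field makes $T_2$ long even when $\Omega\tau\gg1$.

We obtain such a limit in two stages, without expanding in $\Omega$. In the first we show that $T_2\gg\tau$ is enough for Bloch relaxation to emerge from the joint dynamics of spin and orbit. In the second we apply complete positivity to the trace of the joint propagator, combined with a rotation. The positivity of such traces, and its consequences for the eigenvalues of a channel, are discussed by Wolf and P\'erez-Garc\'{\i}a [9]. The new step is to isolate the slow spin modes in this trace with an error of order $(\tau/T_2)^2$.

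An observable $\psi$ is a $2\times2$ spin matrix depending on the orbital variables. It evolves according to
\begin{equation}
\psi(t)=P_t\psi,\qquad P_t=e^{-t(A+K)} ,
\end{equation}
where $P_t$ is completely positive and $P_t1=1$. The scalar product is the average of $\frac12{\rm tr}\,\psi^\dagger\phi$ in the stationary state. We denote the orbital average by $\Pi_0$, put $Q=1-\Pi_0$, and call $\psi$ constant if $Q\psi=0$. The Hermitian operator $A$ acts only on the orbit and annihilates constants. We assume that
\begin{equation}
A\ge Q/\tau,\qquad {\rm Re}\langle\psi,K\psi\rangle\ge0 .
\label{gap}
\end{equation}
Consequently
\begin{equation}
\frac{d}{dt}\|P_t\psi\|^2\le-\frac2\tau\|QP_t\psi\|^2 .
\label{diss}
\end{equation}

By a classical orbit we mean a stationary Markov process along which the spin undergoes rotations. This covers the Langevin equation and the linear Boltzmann equation, elastic (on one energy shell) or inelastic. For the DP problem $A$ is the collision operator, and with $\psi=\psi_c+{\bf S}\cdot\boldsymbol\sigma$,
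\begin{equation}
K\psi=-\omega_c\,\partial_\varphi\psi+\left[(\omega_B\hat{\bf z}+\boldsymbol\Omega({\bf V}))\times{\bf S}\right]\cdot\boldsymbol\sigma ,
\end{equation}
where $\varphi$ is the azimuth of the velocity ${\bf V}$. This $K$ is anti-Hermitian, so Eq.~(\ref{gap}) restricts neither the field nor the coupling.

We also admit a quantized orbit: the Landau oscillator with thermal Lindblad damping and linear Rashba or Dresselhaus coupling. Its stationary state $\rho_0$ is a product of orbital and spin states and is a function of the conserved angular momentum. In the scalar product ${\rm tr}(\rho_0^{1/2}\psi^\dagger\rho_0^{1/2}\phi)$ the Hamiltonian part $K$ is again anti-Hermitian. The eigenvalues of $A$ are $(n+k)/\tau$ with $n,k=0,1,\dots$ [10], as they are for classical Langevin motion in a plane.

Finally, we assume axial symmetry: $P_t$ commutes with the joint rotations $\Theta_\theta$ of spin and orbit about $z$. This holds for isotropic scattering with either Rashba or linear Dresselhaus coupling. (For the latter, spin and orbit turn in opposite senses.) Observables then split into sectors on which $\Theta_\theta=e^{im\theta}$. We remove the identity from the sector $m=0$. Each of the sectors $m=0,\pm1$ then contains one constant unit vector $e_m$, built from $\sigma_z$ or $\sigma_\pm$, and the other sectors contain none. A mode satisfies $P_t\psi=e^{-zt}\psi$. The exact rates $1/T_1$ and $1/T_2$ are the values of ${\rm Re}\,z$ for the slowest modes with $m=0$ and $m=1$.

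Let $L=\ln(T_2/\tau)$, and suppose that $T_2$ is finite and exceeds a sufficiently large absolute multiple of $\tau$. For every classical orbit we shall obtain
\begin{equation}
T_2-2T_1\le\tau\left[10L+O(1/L)\right].
\label{R1}
\end{equation}
If the orbital trace $N={\rm Tr}\,e^{-\tau A}$ is finite and $N\le T_2/\tau$, then for a classical or quantized orbit
\begin{equation}
T_2-2T_1\le\tau\left[L+\tfrac12\ln N+O(1/L)\right],
\label{R2}
\end{equation}
and the coefficient of $L$ cannot be lowered. For the Landau oscillator $N=(1-e^{-1})^{-2}$. For classical Langevin motion with linear coupling, Eq.~(\ref{R2}) improves to
\begin{equation}
T_2-2T_1\le\tfrac32\,\tau+O(\tau^2/T_2),
\label{R3}
\end{equation}
and $3/2$ cannot be lowered. In these inequalities and their proofs, the constants in $O(\cdot)$ and those called $C$ are independent of the field, the coupling and the scattering. When $T_2$ is below the threshold, $T_2-2T_1$ is trivially at most $C\tau$. From here on we set $\tau=1$, $\Gamma=1/T_2$ and $\Gamma_1=1/T_1$.

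In the first stage we study the spin correlation functions $\lambda_m(t)=\langle e_m,P_te_m\rangle$. Let $\psi$ be the normalized transverse mode. Equation (\ref{diss}) gives $\|Q\psi\|^2\le\Gamma$, so that $e_1=\alpha\psi+\chi$ with $\chi\perp\psi$ and $\|\chi\|^2=1-|\alpha|^2\le\Gamma$. Since $P_t^\dagger$ is a contraction, $P_t^\dagger\psi=e^{-\bar zt}\psi+\xi$ with $\xi\perp\psi$ and $\|\xi\|^2\le2\Gamma t$. Hence
\[
\lambda_1(t)=|\alpha|^2e^{-zt}+\bar\alpha\langle\xi,\chi\rangle+\langle\chi,P_t\chi\rangle ,
\]
and $|\lambda_1(t)|\ge1-5\Gamma$ for $0\le t\le1$.

A completely positive map on a matrix algebra, with Kraus operators $M_j$, has trace $\sum_j|{\rm tr}\,M_j|^2\ge0$ [9]. The reduced spin map $\Pi_0P_t\Pi_0$, followed by a spin rotation through $\theta$, has trace $1+\lambda_0+2{\rm Re}(e^{i\theta}\lambda_1)$. Therefore
\begin{equation}
1+\lambda_0(t)\ge2|\lambda_1(t)| .
\label{red}
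\end{equation}
With $\epsilon=10\Gamma$, we conclude that $|\lambda_m(t)|\ge1-\epsilon$ for $m=0,\pm1$ and $0\le t\le1$.

Consider any one of these three sectors. By contractivity, $\|QP_te_m\|^2$ and $\|QP_t^\dagger e_m\|^2$ are at most $2\epsilon$ for $t\le1$. A unit vector $\phi\perp e_m$ thus satisfies $|\langle e_m,P_t\phi\rangle|^2\le2\epsilon$, and Eq.~(\ref{diss}) yields $\|P_1\phi\|^2\le e^{-2}+2\epsilon<1/4$. Relative to $e_m$ and its orthogonal complement, $P_1$ therefore has a corner element of modulus at least $1-\epsilon$, off-diagonal blocks of norm at most $\sqrt{2\epsilon}$, and a remaining block of norm below $1/2$. Eliminating this last block shows that $P_1$ has one simple eigenvalue within $O(\Gamma)$ of the corner element. Its right and left eigenvectors can be normalized so that
\[
\psi_m=e_m+O(\Gamma^{1/2}),\qquad \tilde\psi_m=e_m+O(\Gamma^{1/2}),\qquad\langle\tilde\psi_m,\psi_m\rangle=1 .
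\]
They are eigenvectors for all $t$, because $P_t$ commutes with $P_1$.

The subspace orthogonal to $\tilde\psi_m$ is invariant, and its vectors obey $\|Q\phi\|^2\ge(1-C\Gamma)\|\phi\|^2$. By Eq.~(\ref{diss}) they decay at a rate of at least $1-C\Gamma$. Sectors without a constant vector decay at a rate of at least $1$. We arrive at
\begin{equation}
P_t=p+\sum_{m=0,\pm1}e^{-z_mt}p_m+R_t,\qquad\|R_t\|\le Ce^{-(1-C\Gamma)t},
\label{dec}
\end{equation}
where $p$ projects on the identity and $p_m\phi=\psi_m\langle\tilde\psi_m,\phi\rangle$. Hermitian conjugation of observables maps $(m,z)$ to $(-m,\bar z)$, and each sector has at most one slow mode. Thus
\[
z_0=\Gamma_1=O(\Gamma),\qquad z_1=\bar z_{-1}=\Gamma+i\omega ,
\]
with a real precession frequency $\omega$. Since $(1-p_m)e_m$ and $(1-p_m^\dagger)e_m$ are both $O(\Gamma^{1/2})$, it follows that
\begin{equation}
\lambda_m(t)=[1+O(\Gamma)]\,e^{-z_mt}+O(\Gamma e^{-t/2}).
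\label{bloch}
\end{equation}
This is Bloch relaxation with the exact $T_1$ and $T_2$.

In the second stage we must reduce the error $O(\Gamma)$ in the amplitudes of Eq.~(\ref{bloch}), which is too large for our purpose. Let $\Pi$ be the average over the cells of a finite partition of the orbital phase space. For a quantized orbit, let it be the restriction to finitely many Landau levels. Then $\Pi P_t\Theta_\theta\Pi$ is a completely positive map on a finite direct sum of matrix algebras. Its trace is the sum of the nonnegative traces of its diagonal blocks, so
\begin{equation}
{\rm Tr}(\Theta_\theta\Pi P_t)\ge0 .
\label{pos}
\end{equation}
We choose $\theta=\pi+\omega t$, which makes $e^{\pm i\theta}e^{-z_{\pm1}t}=-e^{-\Gamma t}$.

Suppose first that $N$ is finite. By Eq.~(\ref{gap}), the volume spanned by any $n$ vectors contracts at a rate no smaller than the sum of the $n$ lowest eigenvalues of $A$, counted with their fourfold spin degeneracy. The product of the $n$ largest singular values of $P_1$ is thus bounded by the corresponding product for $e^{-A}$. The same then holds for their sums [11], and the trace norm of $P_1$ is at most $4N$. We may therefore let $\Pi$ tend strongly to the identity in Eq.~(\ref{pos}). As $R_t=P_1R_{t-1}$, the fast modes contribute at most $CNe^{-(1-C\Gamma)t}$ to the trace. At $t=2L+\ln N$ we obtain
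\begin{equation}
1+e^{-\Gamma_1t}-2e^{-\Gamma t}\ge-C\Gamma^2 .
\label{key}
\end{equation}

For a Boltzmann collision operator $N$ is usually infinite, and we instead adapt the partition to the slow modes. For a classical orbit, $P_se_m$ is an average of rotated Pauli matrices and is uniformly bounded on phase space. By Eq.~(\ref{dec}),
\[
P_se_m=\langle\tilde\psi_m,e_m\rangle e^{-z_ms}\psi_m+R_se_m .
\]
Taking $s=2L$ shows that $\psi_m$ lies within $O(\Gamma^2)$, in norm, of a uniformly bounded multiple of $P_se_m$. These bounded functions have nine real components in all: three for $m=0$ and six for the conjugate pair $m=\pm1$. We partition phase space according to their values, with resolution $\Gamma^2$. There are $O(\Gamma^{-18})$ cells, and $\|\Pi\psi_m-\psi_m\|=O(\Gamma^2)$. Consequently
\[
{\rm Tr}(\Theta_\theta\Pi p_m)=e^{im\theta}\langle\tilde\psi_m,\Pi\psi_m\rangle=e^{im\theta}+O(\Gamma^2),\qquad
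|{\rm Tr}(\Theta_\theta\Pi R_t)|\le C\Gamma^{-18}\|R_t\| ,
\]
while ${\rm Tr}(\Theta_\theta\Pi p)=1$. Equation (\ref{pos}) again gives Eq.~(\ref{key}), now at $t=20L$.

To conclude, put $\delta=\Gamma_1-2\Gamma$. There is nothing to prove unless $\delta>0$. Equation (\ref{key}) can be written as
\[
e^{-2\Gamma t}(1-e^{-\delta t})\le(1-e^{-\Gamma t})^2+C\Gamma^2 .
\]
Since $\delta=O(\Gamma)$ and $\Gamma t\ll1$, this implies $\delta\le\Gamma^2(t+C/t)[1+O(\Gamma t)]$. Hence
\begin{equation}
T_2-2T_1=\frac{\delta}{\Gamma\Gamma_1}\le\frac{\delta}{2\Gamma^2}\le\frac t2+\frac Ct+O(\Gamma t^2).
\label{fin}
\end{equation}
The two choices of $t$ yield Eqs.~(\ref{R1}) and (\ref{R2}).

A hopping model shows that the logarithm is necessary. Take orbital states $0$, $1,\dots,k$ and $1',\dots,k'$, where $k=\nu^2$ and $\nu$ is a large integer, and put $q=\nu/(\nu+2)$. The orbit steps along $0\to1\to\dots\to k\to k'$ at rate $\nu$, and along $k'\to\dots\to1'\to0$ at rate $\nu+2$. It also jumps from $j$ to $0$ at rate $2$, and from $0$ to $j'$ at rate $2q^j$. The stationary weights are $\mu_j=\mu_{j'}=q^j\mu_0$. On the step $k\to k'$ the spin turns through $\pi$ about a random in-plane axis, and otherwise it is at rest. The turn multiplies a spin component by $1-c$ on average, where $c=2$ for $\sigma_z$ and $c=1$ for $\sigma_\pm$.

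The dissipation ${\rm Re}\langle\psi,(A+K)\psi\rangle$ is a sum of nonnegative terms, one for each jump. The additional jumps to and from $0$ alone contribute $\sum_{i\ne0}\mu_i\|\psi(i)-\psi(0)\|^2\ge\|Q\psi\|^2$. Thus Eq.~(\ref{gap}) holds with $A=Q$, $\tau=1$ and $N=1+2k/e$.

For a mode with amplitudes $f_i$ and $f_0=1$, the equations are
\[
f_{j'}=\rho^j,\qquad(\nu+2-z)f_j=\nu f_{j+1}+2,\qquad z+\nu(f_1-1)+2\sum_{j=1}^kq^j(\rho^j-1)=0,
\]
where $\rho=(\nu+2)/(\nu+2-z)$ and $f_{k+1}$ stands for $(1-c)\rho^k$. With $b=q\rho$ they reduce to $H(z)=c\nu q^k\rho^{2k}$, where
\[
H(z)=z+\nu\Big[b^k\rho^k+\frac{2}{\nu+2-z}\sum_{i=0}^{k-1}b^i-1\Big]+2\sum_{j=1}^k(b^j-q^j).
\]
The function $H$ vanishes at $z=0$ and has nonnegative Taylor coefficients. Moreover $H(1)\le1+4\nu$, and $h=H'(0)\ge\nu/3$ for large $\nu$, as the sum over $i$ alone shows. Hence $H(z)=hz[1+O(z)]$ for $0\le z\le1$. Setting $T_0=h/(\nu q^k)$, we find a small positive root with
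\[
\frac1z=\frac{T_0}{c}-\frac{2k}{\nu+2}+O(1).
\]
Both $2k/(\nu+2)$ and $\ln T_0$ equal $2\nu+O(1)$. Therefore $T_2-2T_1=L+O(1)$ while $\ln N=O(\ln L)$, which proves the optimality of the coefficient of $L$ in Eq.~(\ref{R2}).

We turn to the quantum well of Ref.~[4] in the limit of classical white noise and linear coupling. The velocity obeys
\[
\Big(\frac d{dt}+1-i\omega_c\Big)(V_x+iV_y)=\xi_x(t)+i\xi_y(t),
\]
and $w=(\Omega_x+i\Omega_y)/\Omega$ is proportional to $V_x\mp iV_y$. We expand in orthonormal complex Hermite polynomials $h_{nk}(w)$, as is familiar for atoms in chaotic light [12]. They satisfy
\[
wh_{nk}=\sqrt{n+1}\,h_{n+1,k}+\sqrt k\,h_{n,k-1},\qquad
\bar wh_{nk}=\sqrt{k+1}\,h_{n,k+1}+\sqrt n\,h_{n-1,k}.
\]
Passing to the frame rotating at $\omega_B$ leaves the decay rates unchanged. With $u$ and $v$ equal to $(S_x\pm iS_y)/\sqrt2$ up to constant phases, the equations of motion are
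\begin{equation}
\dot u=-{\cal A}u+gwS_z,\qquad\dot v=-{\cal A}v+g\bar wS_z,\qquad\dot S_z=-{\cal A}S_z-g(\bar wu+wv).
\label{ou}
\end{equation}
Here $g=\Omega/\sqrt2$, ${\cal A}h_{nk}=[n+k+i(k-n)\Delta]h_{nk}$, and $|\Delta|=|\omega_B\pm\omega_c|$.

For the longitudinal mode, $S_z=\sum f_nh_{nn}$. Eliminating $u$ and $v$ gives
\[
(2n-\Gamma_1)f_n+c_n(f_n+f_{n+1})+c_{n-1}(f_n+f_{n-1})=0,\qquad
c_n=\frac{2g^2(n+1)(2n+1-\Gamma_1)}{(2n+1-\Gamma_1)^2+\Delta^2},
\]
with $c_{-1}=0$. Let $Y$ be the minimum, at $f_1=1$, of the positive form
\[
\sum_{n\ge1}\left[(2n-\Gamma_1)|f_n|^2+c_n|f_n+f_{n+1}|^2\right].
\]
Then $2-\Gamma_1\le Y\le2-\Gamma_1+c_1$. The equations with $n\ge1$ give $c_0(f_0+f_1)=-Yf_1$, and that with $n=0$ gives $c_0(f_0+f_1)=\Gamma_1f_0$. Hence $T_1=1/c_0+1/Y$. It follows that $c_0=O(\Gamma)$ and $c_1\le2c_0(3-\Gamma_1)/(1-\Gamma_1)=O(\Gamma)$, so that
\begin{equation}
2T_1=\frac{(1-\Gamma_1)^2+\Delta^2}{g^2(1-\Gamma_1)}+1+O(\Gamma).
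\label{T1}
\end{equation}

For the transverse mode, $u=\sum a_nh_{nn}$, $S_z=\sum b_nh_{n,n+1}$ and $v=\sum d_nh_{n,n+2}$, with $a_0=1$. The two lowest equations are
\begin{equation}
z=-gb_0,\qquad(1+i\Delta-z)b_0=-g(1+\beta),\qquad\beta=a_1+\sqrt2\,d_0 .
\label{low}
\end{equation}
We control the higher coefficients through the exact balance $\Gamma\|\psi\|^2=\langle\psi,A\psi\rangle$. Dropping nonnegative terms and using $|\beta|^2\le3(|a_1|^2+|d_0|^2)$, we have
\begin{equation}
\Gamma\ge(1-\Gamma)|b_0|^2+\tfrac13(2-\Gamma)|\beta|^2 .
\label{bal}
\end{equation}
Since $z+\bar z=2\Gamma$, Eq.~(\ref{low}) implies $(1-2\Gamma+i\Delta)z/g^2=1+\beta-|b_0|^2$. Put $M=[(1-2\Gamma)^2+\Delta^2]/g^2$. The Cauchy-Schwarz inequality and Eq.~(\ref{bal}) then give
\[
1-\frac{\Gamma}{1-\Gamma}\le1-|b_0|^2\le\sqrt M\,|b_0|+|\beta|\le\Gamma^{1/2}\Big[\frac M{1-\Gamma}+\frac3{2-\Gamma}\Big]^{1/2},
\]
whence $M\ge T_2-9/2+O(\Gamma)$. If $\delta=\Gamma_1-2\Gamma>0$, the first term of Eq.~(\ref{T1}) is at least $M(1-\Gamma_1)/(1-2\Gamma)^2=M[1+2\Gamma-\delta+O(\Gamma^2)]$. Thus
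\[
2T_1\ge T_2-\tfrac32-\delta T_2+O(\Gamma).
\]
Because $\delta T_2=\Gamma_1(T_2-2T_1)$ and $\Gamma_1=O(\Gamma)$, this proves Eq.~(\ref{R3}).

Two limits of this model can be evaluated explicitly. Let $\eta=g^2/|1+i\Delta|$ tend to zero with $g$ bounded; the error terms may now depend on that bound. For $|z|\le1/2$, the resolvent of Eq.~(\ref{ou}) restricted to polynomials with $n+k\ge2$ has norm at most $2/3$. Eliminating these polynomials gives $\beta=gb_0\,s(z)$ with $|s(z)|\le2$, and Eq.~(\ref{low}) becomes $z=g^2/[1+i\Delta-z+g^2s(z)]$. The right-hand side maps the disc $|z|\le1/2$ into itself, so there is a root, with $z=O(\eta)$. The next equations are
\[
(2-z)a_1=g(b_0+\sqrt2\,b_1),\qquad(2+2i\Delta-z)d_0=g(\sqrt2\,b_0+b_1),
\]
\[
(3+i\Delta-z)b_1=-g(\sqrt2\,a_1+\sqrt2\,a_2+d_0+\sqrt3\,d_1).
\]
The resolvent bound makes the last right-hand side $O(g^2|b_0|)$. Hence $b_1=O(\eta|b_0|)$ and $s=1/2+1/(1+i\Delta)+O(\eta)$, which leads to
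\begin{equation}
\frac1z=\frac{1+i\Delta}{g^2}+\frac12+O(\eta).
\label{z}
\end{equation}

We now restore $\tau$, so that $|\Delta|=|\omega_B\pm\omega_c|\tau$. For weak coupling at fixed field, Eqs.~(\ref{T1}) and (\ref{z}) reproduce Eq.~(\ref{born}) at leading order and give
\begin{equation}
\lim_{\Omega\to0}\,(T_2-2T_1)=\tau\Big[\,2\,\frac{1-\Delta^2}{1+\Delta^2}-\frac{1+\Delta^2}2\Big].
\end{equation}
This is the fourth-order effect of Ref.~[7]. Its value at zero field is $3\tau/2$, so Eq.~(\ref{R3}) is sharp. For a strong field at any fixed coupling, the same equations give
\begin{equation}
\lim_{|\Delta|\to\infty}\frac{2T_1}{T_2}=1+\frac{\Omega^2\tau^2}4 .
\end{equation}
The ratio $T_2/T_1$ can therefore be arbitrarily small while both times are long. The extra dephasing can be understood as arising from an energy dependent shift of the Larmor frequency, much as for an energy dependent $g$-factor [13].

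The cubic Dresselhaus terms, in a [001] well or in the bulk with the field along [001], reduce the symmetry to a fourfold rotation-reflection axis. For a classical orbit the first stage is unchanged, with $m$ taken modulo four. Equations (\ref{red}) and (\ref{bloch}) give Eq.~(\ref{key}) at every $t$, but with $C\Gamma$ in place of $C\Gamma^2$. Repeating the step that led to Eq.~(\ref{fin}) at $t=\sqrt{\tau T_2}$, we obtain $T_2-2T_1\le C\sqrt{\tau T_2}$ at any field and coupling. The second stage requires $\theta=\pi+\omega t$ to be a multiple of $\pi/2$. At zero field this holds, because the twofold axis along $x$ forces $\omega=0$. For $|\omega|\tau L\ge1$ it is achieved by lengthening $t$ by less than $\pi/(2|\omega|)$. In both cases Eq.~(\ref{R1}) survives, with $10$ replaced by $11$.

In summary, beyond second order the equality $T_1=T_2/2$ gives way to a one-sided inequality that is uniform in the spin-orbit coupling and the magnetic field. With axial symmetry, $T_2$ can exceed $2T_1$ only by the orbital relaxation time multiplied by a logarithm, and the logarithm is in general necessary. For Langevin motion with linear coupling the largest excess at long lifetimes is $3\tau/2$. Our proofs require Markovian dynamics of the spin and orbit together, and so do not cover the general quantum noise allowed at second order in Ref.~[4]. We have not determined whether the coefficient in Eq.~(\ref{R1}) can be reduced to unity, or whether the logarithmic bound holds with cubic terms in weak nonzero fields.

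\begin{center}
{\bf References}
\end{center}

[1] S.A. Wolf {\it et al.}, Science {\bf 294}, 1488 (2001).

[2] M.I. D'yakonov and V.I. Perel', Sov. Phys. Solid State {\bf 13}, 3023 (1972); M.I. D'yakonov and V.Yu. Kachorovskii, Sov. Phys. Semicond. {\bf 20}, 110 (1986).

[3] E.L. Ivchenko, Sov. Phys. Solid State {\bf 15}, 1048 (1973); A.A. Burkov and L. Balents, arXiv:cond-mat/0401398 (2004); M.M. Glazov, arXiv:cond-mat/0406352 (2004).

[4] V.I. Puller, L.G. Mourokh, A.Yu. Smirnov, and N.J.M. Horing, {\it Electron Spin Dynamics in Semiconductors without Inversion Symmetry}, arXiv preprint (August 2002); V.I. Puller, L.G. Mourokh, N.J.M. Horing, and A.Yu. Smirnov, Phys. Rev. B {\bf 67}, 155309 (2003).

[5] V.N. Gridnev, JETP Lett. {\bf 74}, 380 (2001); M.M. Glazov, arXiv:cond-mat/0702167 (2007).

[6] V. Gorini, A. Kossakowski, and E.C.G. Sudarshan, J. Math. Phys. {\bf 17}, 821 (1976); G. Kimura, arXiv:quant-ph/0211007 (2002); P. Muratore-Ginanneschi, G. Kimura, and D. Chru\'sci\'nski, arXiv:2409.00436 (2024); D. Chru\'sci\'nski, F. vom Ende, G. Kimura, and P. Muratore-Ginanneschi, arXiv:2505.24467 (2025).

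[7] J. Budimir and J.L. Skinner, J. Stat. Phys. {\bf 49}, 1029 (1987); B.B. Laird and J.L. Skinner, J. Chem. Phys. {\bf 94}, 4405 (1991).

[8] P. Reineker, B. Kaiser, and A.M. Jayannavar, Phys. Rev. A {\bf 39}, 1469 (1989); M. Aihara, H.M. Sevian, and J.L. Skinner, Phys. Rev. A {\bf 41}, 6596 (1990); A.G. Kofman, arXiv:quant-ph/0106015 (2001); D. Nghiem and R. Joynt, arXiv:quant-ph/0511021 (2005).

[9] M.M. Wolf and D. P\'erez-Garc\'{\i}a, arXiv:1005.4545 (2010).

[10] H.-J. Briegel and B.-G. Englert, Phys. Rev. A {\bf 47}, 3311 (1993).

[11] H. Weyl, Proc. Natl. Acad. Sci. USA {\bf 35}, 408 (1949); R. Bhatia, {\it Matrix Analysis} (Springer, New York, 1997), Chap. II.

[12] P. Zoller, Phys. Rev. A {\bf 20}, 1019 (1979).

[13] F.X. Bronold, I. Martin, A. Saxena, and D.L. Smith, Phys. Rev. B {\bf 66}, 233206 (2002).

\end{document}
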